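# Identifying Causal Mechanisms in Conjoint Experiments by Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Respondents in a conjoint experiment use the attributes they see to guess the ones they do not. Separating the resulting direct and indirect effects has required restrictions on how beliefs and preferences are related, or repeated measurement without carry-over. We show that neither is needed if respondents update by Bayes' rule and judge a candidate by what they believe about that candidate. A task that relates the candidate to a few other people gives each respondent exactly the belief she would have held under a different treatment, although the researcher never learns that belief. Natural direct and indirect effects become differences in means. We then determine how many people a task must describe. With one, the effects are not identified, and with two they are. For a mediator with $K$ levels, uniformly consistent estimation is possible if and only if tasks may describe $K+1$ people, and the rate is then $n^{-1/2}$. We also give the exact threshold for any number of causally ordered mediators.

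## 1 Introduction

Conjoint experiments ask respondents to evaluate profiles with randomized attributes (Hainmueller, Hopkins and Yamamoto 2014). The design identifies the effect of each attribute, but it does not identify the mechanism. Consider a mayoral election in which party is left off the ballot (Kirkland and Coppock 2018). A voter who learns a candidate's race may respond to race itself, or may use it to guess the candidate's party. To separate the two, one must know how she would evaluate a Black candidate while holding the belief about party that she holds for a comparable white candidate. This is a nested, or cross-world, counterfactual (Pearl 2001).

Aklin, Goplerud, Pashley and Salzman (2026) bring these counterfactuals into conjoint analysis. They combine an experiment that displays party with one in which other respondents guess it. Identification rests on *principal ignorability*: given covariates, a respondent's guesses are unrelated to her preferences. Randomization cannot secure this. It is in doubt, for instance, if voters place the candidates they like in their own party. They also leave open how to handle causally ordered mediators.

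This paper gives a design that allows any dependence between beliefs and preferences, uses one task per respondent, and covers ordered mediators. It exploits the fact that the mediator is a belief. The researcher does not know that belief, but can describe a situation in which the respondent arrives at it herself.

Our main result, Theorem 2, characterizes what one task can achieve according to the number of people it describes. Table 1 summarizes it. The threshold $r^*$ equals $K+1$ for a single mediator with $K$ levels.

**Table 1: What One Task per Respondent Can Achieve**

| People described | Nested counterfactual identified? | Smallest worst-case error with $n$ respondents |
|---|---|---|
| $1$ | No | $1/2$ for every $n$ |
| $2,\dots,r^*-1$ | Yes | $1/2$ for every $n$ |
| $r^*$ or more | Yes | At most $1/(2\sqrt n)$ |

These results rest on a model of how respondents process information. That model is not implied by principal ignorability, and we have not fielded the design. Section 5 shows which departures from the model are harmless and how others can be measured without observing any outcome.

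## 2 Beliefs and the Design of Conjoint Experiments

Suppose there are two parties. A respondent thinks that a Black educator is a Democrat with probability 0.7, and a white educator with probability 0.3. We want her to evaluate a Black educator while assigning probability 0.3 to his being a Democrat.

A first attempt is to say that the candidate belongs to the same party as a white educator. This fails because the candidate's own race remains informative. Her posterior odds are $(7/3)(3/7)=1$. Now consider this task:

> Candidate A is a Black educator. B is another Black educator and C is a white educator. Neither B nor C is on the ballot. A and B belong to different parties. A and C belong to the same party.

Since A and B have the same description and opposite parties, A's description no longer favors either party. The odds become $(7/3)(3/7)(3/7)=3/7$, as required. The cancellation does not depend on the numbers, so the same text works for every respondent. We call B a *rival*, C an *ally*, and the task a *relational profile*.

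### 2.1 What Existing Designs Require

Three standard experiments serve as building blocks. The $Y(T)$-experiment randomizes the treatment and hides the mediator. The $Y(T,M)$-experiment randomizes both. The $M(T)$-experiment asks respondents to guess the mediator. Comparing the first two gives the indirect effect under an individual-level no-interaction assumption (Imai, Tingley and Yamamoto 2013; Acharya, Blackwell and Sen 2018). Aklin et al. (2026) combine the last two under principal ignorability. Crossover designs measure the mediator and then feed it back to the same subject, which requires no carry-over (Imai et al. 2013). Without such assumptions one generally obtains only bounds (Miles et al. 2017). Nabi and Benkeser (2026) study a further route through baseline markers that determine the mediator.

The closest idea to ours is that of Robins and Richardson (2010). They show that a natural effect becomes an ordinary experimental contrast *if* the treatment can be split into one component acting on the mediator and another acting on the outcome. We construct such a split when the mediator is a belief, and find its minimal size. Our Bayesian view of respondents follows Dafoe, Zhang and Caughey (2018). Experiments on discrimination have controlled beliefs by eliciting them or by supplying information (Bohren et al. 2019; Coffman, Exley and Niederle 2021). Here each respondent's own unobserved belief is transferred. The rivals apply von Neumann's (1951) device for extracting a fair coin from a biased one.

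## 3 Causal Mediation with Relational Profiles

Each person has a *description* $x=(t,s)$ in a finite set $\mathcal X=\mathcal T\times\mathcal S$, where $t$ is the treatment and $s$ collects the other displayed attributes. Each also has a mediator value $m$ in a set $\mathcal M$ with $K\ge2$ elements. A *complete profile* is $c=(x,m)\in\mathcal C=\mathcal X\times\mathcal M$.

Respondent $i$ believes that a person with description $x$ has mediator value $m$ with probability $e_i(m\mid x)>0$. We also write this as $e_i(c)$. The set $\mathcal E$ of such belief systems is a product of open simplices.

A *vignette* describes $r$ people, the first of whom is the candidate, and makes a statement about them. It is summarized by a known nonzero function $w:\mathcal C^r\to[0,\infty)$, proportional to the probability of the statement given their complete profiles. Displaying an attribute sets $w$ to zero on the profiles that contradict it. Descriptions may also be left uncertain, with announced probabilities absorbed into $w$. A vignette with fewer people is a special case, since $\sum_c e_i(c)=|\mathcal X|$ is constant.

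### 3.1 Identifying Assumptions

**Assumption A1 (Updating).** Respondents treat different people's mediators as independent given their descriptions, and apply Bayes' rule. A respondent with beliefs $e$ therefore has the following posterior over the candidate's complete profile:

$$
B_w(e)=\frac{P_w(\cdot\,;e)}{\sum_c P_w(c;e)},\qquad
P_w(c;e)=e(c)\sum_{c_2,\dots,c_r}w(c,c_2,\dots,c_r)\,e(c_2)\cdots e(c_r). \tag{1}
$$

**Assumption A2 (Exclusion).** The outcome $Y_i\in[0,1]$ has mean $F_i(B_w(e_i))$, for some response function $F_i$ that does not depend on the vignette.

**Assumption A3 (Randomization).** Respondents are sampled independently from a population. Given covariates and earlier respondents' answers, the assigned task is independent of $(e_i,F_i)$.

Assumption A2 extends the manipulation exclusion restriction of Acharya et al. (2018) and Aklin et al. (2026) to all vignettes. It says that a task matters only through what it conveys about the candidate. In a forced choice, $F_i$ averages over an unrelated opponent drawn from a fixed distribution.

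Apart from measurability, **the joint distribution of $(e_i,F_i)$ is unrestricted**. The pair need not even be stable over time, since only its value during the one task matters. Three kinds of respondent will be useful:

- A *best guesser* has mean potential outcomes $y_i(c)$ and responds to the most probable complete profile, breaking ties at random. This matches the elicitation in Aklin et al. (2026).
- A *sampler* responds to a draw from her posterior, so $F_i(B)=\sum_c B(c)y_i(c)$. This also describes ratings that are linear in beliefs.
- An *expected-utility voter* has $F_i(B)=\mathbf 1\{\sum_c B(c)u_i(c)>\kappa_i\}$.

Write $F_i(x,b)$ for the response when the description is known to be $x$ and the belief about the mediator is $b$. For a chosen distribution $\pi$ on $\mathcal S$, the average nested potential outcome is

$$
\alpha(t,t')=\sum_s\pi(s)\,\mathbb E\big[F_i\big((t,s),\,e_i(\cdot\mid t',s)\big)\big]. \tag{2}
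$$

For best guessers and samplers this is $\mathbb E[Y_i(t,M_i(t',S),S)]$, the estimand of Aklin et al. (2026). With a binary treatment, the indirect effect is $\delta(t)=\alpha(t,1)-\alpha(t,0)$ and the direct effect is $\xi(t)=\alpha(1,t)-\alpha(0,t)$.

### 3.2 Experimental Design

The relational profile $V(t,t',s)$ describes $K+1$ people:

- the candidate, with description $(t,s)$;
- $K-1$ rivals with description $(t,s)$, whose mediator values are stated to differ from one another and from the candidate's;
- one ally with description $(t',s)$, stated to share the candidate's value.

**Theorem 1.** *Under A1–A3, the profile $V(t,t',s)$ gives every respondent the belief $e_i(\cdot\mid t',s)$ about the candidate. If $n$ respondents each see $V(t,t',S)$, with $S$ drawn independently from $\pi$, their mean outcome is unbiased for $\alpha(t,t')$ and has variance at most $1/(4n)$.*

*Proof.* By (1), the posterior weight on $m$ is

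$$
\Big[(K-1)!\;e_i(m\mid t,s)\prod_{m'\ne m}e_i(m'\mid t,s)\Big]\times e_i(m\mid t',s). \tag{3}
$$

The bracket does not depend on $m$. The outcomes are therefore independent variables in $[0,1]$ with mean (2). ∎

Randomizing $t$ and $t'$ gives an ordinary factorial experiment. The indirect effect is the effect of the ally's treatment. The direct effect is the effect of the treatment shared by the candidate and the rivals. No covariates or nuisance models are required.

## 4 Identification and Estimation of Nested Counterfactuals

We now allow $k$ ordered mediators, such as party followed by a policy position. Write $m=(m_1,\dots,m_k)$, where $m_j$ has $K_j\ge2$ levels. Fix $\mathbf t=(t_1,\dots,t_{k+1})$, with entries not all equal. Mediator $j$ is formed under treatment $t_j$ given the earlier mediators, and the outcome is formed under $t_{k+1}$:

$$
g_s(e)(m)=\prod_{j=1}^k e(m_j\mid t_j,s,m_{<j}),\qquad
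\alpha(\mathbf t)=\sum_s\pi(s)\,\mathbb E\big[F_i\big((t_{k+1},s),g_s(e_i)\big)\big]. \tag{4}
$$

Contrasts of $\alpha(\mathbf t)$ are the path-specific effects for ordered mediators studied by Zhou (2022). For $k=1$, (4) reduces to (2). Define

$$
J=\{j\le k:t_j\ne t_{j+1}\},\qquad L_j=K_1\cdots K_j,\qquad r^*=1+\sum_{j\in J}L_j .
$$

The *ordered relational profile* gives the candidate the description $(t_{k+1},s)$ and adds $L_j$ people for each $j\in J$. One is an ally with description $(t_j,s)$ who shares the candidate's first $j$ mediators. The other $L_j-1$ are rivals with description $(t_{j+1},s)$. Their vectors of first $j$ mediators differ from one another and from the candidate's. With two binary mediators, $r^*$ is 3, 5 or 7, depending on $\mathbf t$.

An *$r$-person experiment* shows each respondent one vignette with at most $r$ people and records one response. The response is either the outcome or any report on her beliefs, up to all of $e_i$. Assignment may be adaptive.

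A quantity is *identified* by $r$-person experiments if it agrees in any two populations that yield the same distribution of data in all of them. Let $R_n(r)$ be the infimum, over $r$-person experiments with $n$ respondents and over estimators, of the largest value of $\mathbb E|\hat\alpha-\alpha(\mathbf t)|$ across populations.

**Theorem 2.** *Suppose A1–A3 hold.*

*(a) One-person experiments do not identify $\alpha(\mathbf t)$, even if all respondents are samplers.*

*(b) Two-person experiments identify $\alpha(\mathbf t)$ among populations in which, for each $s$, the map $b\mapsto F_i((t_{k+1},s),b)$ is almost surely continuous at $g_s(e_i)$.*

*(c) If $r<r^*$, then $R_n(r)=1/2$ for every $n$, even if all respondents are expected-utility voters. If response functions are instead required to be 1-Lipschitz in the $\ell_1$ norm, then $\sqrt n\,R_n(r)\to\infty$.*

*(d) If $r\ge r^*$, then $R_n(r)\le1/(2\sqrt n)$. The mean outcome under the ordered relational profile is unbiased and attains this bound.*

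The proofs are in Appendix A. The continuity condition in (b) excludes, for example, voters who are exactly indifferent at the counterfactual belief. The error $1/2$ in (c) is what one obtains by ignoring the data. Thus, below the threshold, no sample size guarantees any improvement.

Part (a) covers all three experiments of Section 2.1. It also covers noisy signals of known accuracy about the mediator, and profiles that leave the treatment itself uncertain. The ambiguity can be large.

**Proposition 1.** *Let the treatment and mediator be binary. There are three populations of best guessers that give identical data in every one-person experiment. In them, both indirect effects equal $+1/4$, $0$ and $-1/4$, respectively.*

In these populations every vignette has mean outcome $1/2$. The mediation formula therefore returns an indirect effect of zero, and the falsification test of Aklin et al. (2026) detects nothing.

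The lower bounds concern one response per respondent. They do not apply to methods that use correlations among repeated tasks.

## 5 (Partly) Checking the Assumptions

We take $k=1$ in this section. The design tolerates two important departures from A1.

First, respondents may over- or under-weight evidence (Grether 1980). Suppose a respondent raises the two factors in (3) to her own powers, with a positive power on the ally's factor. The first factor is still constant, so the most likely mediator value is unchanged. For best guessers, Theorem 1 remains exact.

Second, respondents may learn about one person from another. The researcher can then add a selection rule to the text. One person with description $(t,s)$ was selected from each party, the ally was drawn at random from those with description $(t',s)$, and the candidate is the selected person from the ally's party. A respondent who follows this rule has belief $e_i(\cdot\mid t',s)$ whatever her joint prior. A respondent who neglects it, as many people neglect selection (Enke 2020), reaches the same belief under A1.

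If everyone followed the rule, the rivals would not need to be shown. This does not conflict with Theorem 2. The likelihood of such a rule depends on the respondent's unknown beliefs, so it is not a vignette in the sense of (1).

For best guessers, the remaining departures can be measured. Drop A1, and let $M_i(V)$ be the value that respondent $i$ imputes under $V=V(t,t',S)$. If the task affects her outcome only through the candidate's description and this value, then

$$
\big|\mathbb E[Y_i(t,M_i(V),S)]-\alpha(t,t')\big|\le\Pr\{M_i(V)\ne M_i(t',S)\}.
$$

This holds because the two outcomes lie in $[0,1]$ and coincide whenever the guesses do. The right side involves no outcomes. A separate group can estimate it by performing the two guessing tasks, assuming no carry-over between those guesses.

Assumption A2 cannot be fully verified, but A1 and A2 together imply that $V(t,t,s)$ reproduces the $Y(T)$-experiment. Under these assumptions, comparing the relational estimate with the mediation formula also tests principal ignorability at $t\ne t'$, where it is actually used.

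## 6 Extensions to the Basic Model

### 6.1 Other Counterfactual Beliefs

Researchers may want counterfactuals other than (4). One example imputes two mediators separately, giving the belief $e(m_1\mid t',s)\,e(m_2\mid t,s)$. The next result determines which targets can be estimated.

**Theorem 3.** *Suppose A1–A3 hold. Fix a description $x$ and a real-analytic map $g$ from $\mathcal E$ to distributions on $\mathcal M$. The following are equivalent.*

*(i) For some $r$, the quantity $\mathbb E[F_i(x,g(e_i))]$ has a uniformly consistent estimator from $r$-person experiments.*

*(ii) Some vignette gives the candidate description $x$ and induces the belief $g(e)$, for every $e\in\mathcal E$.*

*(iii) $g(e)(m)=A_m(e)/\sum_{m'}A_{m'}(e)$, where the $A_m$ are polynomials in the $e(c)$ with nonnegative coefficients.*

The class in (iii) is familiar from the simulation of coins and dice with unknown biases (Mossel and Peres 2005; Morina et al. 2022). The equivalence of (ii) and (iii) adapts that idea. The implication from (i) says that no statistical method can substitute for inducing the belief itself.

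### 6.2 Fewer People When Respondents Impute

Theorem 2(c) allows nonlinear responses to uncertainty. If respondents simply impute a profile, two people can suffice for estimation as well.

Let $k=1$ and $t\ne t'$. Describe a person D with description $(t,s)$ and displayed party $m$, and a person C with description $(t',s)$ and hidden party. State that the candidate is C if C belongs to party $m$, and is D otherwise. Let $\nu_m$ be the mean outcome of this task, and let $\mu_m$ be the mean outcome for the displayed profile $(t,s,m)$. Both are averaged over $s\sim\pi$.

**Proposition 2.** *Suppose A1–A3 hold. If all respondents are samplers, or if $K=2$ and each is a sampler or a best guesser, then*

$$
\alpha(t,t')-\alpha(t',t')=\sum_m(\mu_m-\nu_m).
$$

## 7 Conclusions

When the mediator is a respondent's belief, a nested counterfactual can be produced in a single task. Under the model studied here, relational profiles identify direct and indirect effects with no restriction on how beliefs relate to preferences, and they extend to ordered mediators. Some relation between people is necessary, and the number of people required for uniform estimation is exactly $r^*$. Whether respondents read these profiles as intended is an empirical question, which the checks in Section 5 are designed to address.

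## References

Acharya, A., M. Blackwell and M. Sen. 2018. "Analyzing Causal Mechanisms in Survey Experiments." *Political Analysis* 26(4).

Aklin, M., M. Goplerud, N. E. Pashley and J. Salzman. 2026. "Disentangling Causal Mechanisms in Conjoint Experiments Using Mediation." arXiv:2607.03508.

Bohren, J. A., K. Haggag, A. Imas and D. G. Pope. 2019. "Inaccurate Statistical Discrimination: An Identification Problem." NBER Working Paper 25935.

Coffman, K. B., C. L. Exley and M. Niederle. 2021. "The Role of Beliefs in Driving Gender Discrimination." *Management Science* 67(6).

Dafoe, A., B. Zhang and D. Caughey. 2018. "Information Equivalence in Survey Experiments." *Political Analysis* 26(4).

Enke, B. 2020. "What You See Is All There Is." *Quarterly Journal of Economics* 135(3).

Grether, D. M. 1980. "Bayes Rule as a Descriptive Model: The Representativeness Heuristic." *Quarterly Journal of Economics* 95(3).

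Hainmueller, J., D. J. Hopkins and T. Yamamoto. 2014. "Causal Inference in Conjoint Analysis." *Political Analysis* 22(1).

Imai, K., D. Tingley and T. Yamamoto. 2013. "Experimental Designs for Identifying Causal Mechanisms." *Journal of the Royal Statistical Society A* 176(1).

Kirkland, P. A. and A. Coppock. 2018. "Candidate Choice Without Party Labels." *Political Behavior* 40(3).

Lewbel, A. 2000. "Semiparametric Qualitative Response Model Estimation with Unknown Heteroscedasticity or Instrumental Variables." *Journal of Econometrics* 97(1).

McFadden, D. 1981. "Econometric Models of Probabilistic Choice." In *Structural Analysis of Discrete Data with Econometric Applications*. MIT Press.

Miles, C. H., P. Kanki, S. Meloni and E. J. Tchetgen Tchetgen. 2017. "On Partial Identification of the Natural Indirect Effect." *Journal of Causal Inference* 5(2).

Morina, G., K. Łatuszyński, P. Nayar and A. Wendland. 2022. "From the Bernoulli Factory to a Dice Enterprise via Perfect Sampling of Markov Chains." *Annals of Applied Probability* 32(1).

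Mossel, E. and Y. Peres. 2005. "New Coins from Old: Computing with Unknown Bias." *Combinatorica* 25(6).

Nabi, R. and D. Benkeser. 2026. "Formulating Cross-World Mediation Estimands Through Single-World Mixtures." arXiv:2609.27075.

Pearl, J. 2001. "Direct and Indirect Effects." *Proceedings of the 17th Conference on Uncertainty in Artificial Intelligence*.

Robins, J. M. and T. S. Richardson. 2010. "Alternative Graphical Causal Models and the Identification of Direct Effects." In *Causality and Psychopathology*. Oxford University Press.

von Neumann, J. 1951. "Various Techniques Used in Connection with Random Digits." *National Bureau of Standards Applied Mathematics Series* 12.

Zhou, X. 2022. "Semiparametric Estimation for Causal Mediation Analysis with Multiple Causally Ordered Mediators." *Journal of the Royal Statistical Society B* 84(3).

## A Proofs and Formalizations

In all counterexamples, outcomes are binary and covariates are independent of everything else. A vignette $w$ *realizes* $(x,g)$ if, for every $e\in\mathcal E$, the posterior $B_w(e)$ is concentrated on description $x$ and gives the mediator the distribution $g(e)$.

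### A.1 Proof of Theorem 2(d)

Fix $s$ and suppress it. Regrouping the conditional probabilities in (4) gives

$$
g(e)(m)=e(m\mid t_{k+1})\prod_{j=1}^k\frac{e(m_{\le j}\mid t_j)}{e(m_{\le j}\mid t_{j+1})}
=e(m\mid t_{k+1})\prod_{j\in J}\frac{e(m_{\le j}\mid t_j)}{e(m_{\le j}\mid t_{j+1})}. \tag{5}
$$

Given that the candidate has mediators $m$, the statement about the $j$th group of added people has probability

$$
e(m_{\le j}\mid t_j)\,(L_j-1)!\prod_{a\ne m_{\le j}}e(a\mid t_{j+1}),
$$

where $a$ ranges over values of the first $j$ mediators. As a function of $m$, this is proportional to the $j$th ratio in (5). The groups are independent, so the posterior is $g(e)$.

With $s$ drawn independently from $\pi$, the outcomes are independent variables in $[0,1]$ with mean $\alpha(\mathbf t)$. Their average has variance at most $1/(4n)$, and hence mean absolute error at most $1/(2\sqrt n)$. ∎

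### A.2 Proofs of Theorem 2(a) and Proposition 1

Both proofs use the fact that imputation probabilities form a gradient, as choice probabilities do in random utility models (McFadden 1981).

Let $\tau\mapsto e^\tau$, for $0\le\tau\le\Lambda$, be a closed, piecewise smooth path in $\mathcal E$. Put $\ell_c(\tau)=\log e^\tau(c)$. Consider a population with $\tau$ uniformly distributed, beliefs $e^\tau$, and potential outcomes

$$
y^\tau(c)=\tfrac12+\varepsilon\,\ell_c'(\tau)+\psi(\tau)\in[0,1],\qquad \int_0^\Lambda\psi=0. \tag{6}
$$

For a one-person vignette $w$, the mean response of type $\tau$ is $\frac12+\varepsilon\Phi'(\tau)+\psi(\tau)$ for almost every $\tau$, where

$$
\Phi=\log\sum_c w(c)\exp(\ell_c)\ \text{ for samplers},\qquad
\Phi=\max_{c:\,w(c)>0}\{\log w(c)+\ell_c\}\ \text{ for best guessers}.
$$

In the second case, every maximizer has derivative $\Phi'$ wherever all these functions are differentiable, so ties do not matter.

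Since $\Phi$ is Lipschitz and the path is closed, $\Phi'$ integrates to zero. Every one-person vignette therefore has mean outcome $1/2$. The population gives the same data as the *null population*, which has the same beliefs and $y\equiv1/2$.

*Theorem 2(a).* Take samplers, $\psi=0$ and $\varepsilon$ small. Fix $s$ with $\pi(s)>0$, put $x=(t_{k+1},s)$, and hold the beliefs at all other values of $s$ constant along the path. Then

$$
\alpha(\mathbf t)-\tfrac12=\frac{\pi(s)\varepsilon}{\Lambda}\oint\sum_m g_s(e)(m)\,d\log e(m\mid x). \tag{7}
$$

It remains to find a path on which this integral is nonzero. Write $p=e(\cdot\mid x)$. Some $t_j$ differs from $t_{k+1}$. Hence there are two settings $e',e''$ of the beliefs at the other treatment levels with

$$
v=g_s(p,e')-g_s(p,e'')\ne0 .
$$

Let $p^\theta(m)\propto p(m)\exp(\theta v_m)$. Increase $\theta$ from $0$ to $\eta$ at $e'$, move to $e''$, decrease $\theta$ to $0$, and return to $e'$. Only the first and third legs contribute. Because both values of $g_s$ sum to one, the integral in (7) equals

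$$
\int_0^\eta v\cdot\big[g_s(p^\theta,e')-g_s(p^\theta,e'')\big]\,d\theta=\eta\|v\|_2^2+o(\eta).
$$

This is positive for small $\eta$, whereas $\alpha(\mathbf t)=1/2$ in the null population. ∎

*Proposition 1.* Let nothing depend on $s$. Write $p_t=e(1\mid t)$ and $\lambda_t=\log\{p_t/(1-p_t)\}$. Let $(\lambda_1,\lambda_0)$ travel at unit speed around the boundary of $[-1,1]^2$.

On a side where $\lambda_t$ moves with velocity $v=\pm1$, take $\varepsilon=1$ and $\psi=v(p_t-\frac12)$. By symmetry, $\psi$ integrates to zero on each side. Equation (6) becomes

$$
y(t,1)=\tfrac{1+v}2,\qquad y(t,0)=\tfrac{1-v}2,\qquad y(1-t,0)=y(1-t,1)=\tfrac12+v\big(p_t-\tfrac12\big).
$$

All these values lie in $[0,1]$. Orient the path so that $\lambda_1$ increases when $\lambda_0=1$. The averages on the four sides are:

| Side | $y(1,M(0))$ | $y(0,M(1))$ |
|---|---|---|
| $\lambda_1$ increasing, $\lambda_0=1$ | $1$ | $1/2$ |
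| $\lambda_0$ decreasing, $\lambda_1=1$ | $1/2$ | $0$ |
| $\lambda_1$ decreasing, $\lambda_0=-1$ | $1$ | $1/2$ |
| $\lambda_0$ increasing, $\lambda_1=-1$ | $1/2$ | $0$ |

Thus $\alpha(1,0)=3/4$ and $\alpha(0,1)=1/4$. Also $\alpha(t,t)=1/2$, because it is the mean of a one-person vignette. Hence $\delta(0)=\delta(1)=-1/4$. Reversing the path preserves the distribution of beliefs and gives $+1/4$. The null population gives $0$. ∎

### A.3 Proof of Theorem 2(b)

The proof uses a signal of known strength as a special regressor, in the spirit of Lewbel (2000). It suffices to treat one $s$. Put

$$
x=(t_{k+1},s),\qquad p=e(\cdot\mid x),\qquad \bar e=e/|\mathcal X|,
$$

so that $\bar e$ is a probability vector on $\mathcal C$. For $z\in\mathbb R^{\mathcal M}$, define $f_i(z)=F_i(x,b)$, where $b(m)\propto\exp(z_m)$.

For $m^*\in\mathcal M$, $z\in\mathbb R^{\mathcal M}$ and $a\in(-1,1)^{\mathcal C}$, consider the two-person vignette

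$$
w((x,m),c)=\exp(z_m)\big(1+a_c\mathbf 1\{m=m^*\}\big),
$$

with $w=0$ for other descriptions of the candidate. By (1), the mean response of a respondent is

$$
f\big(\log p+z+\log(1+a\cdot\bar e)\,\mathbf 1_{m^*}\big),
$$

where $\mathbf 1_{m^*}$ is a coordinate vector.

Let $\nu$ be the difference of two population distributions that give the same data. Let $f^\gamma$ be the convolution of $f$ with a Gaussian density of bandwidth $\gamma$. Each derivative of $f^\gamma$ is bounded uniformly over respondents. Convolving the equality of mean outcomes in $z$ gives

$$
\int f^\gamma\big(\log p+z+\log(1+a\cdot\bar e)\,\mathbf 1_{m^*}\big)\,d\nu=0
\quad\text{for all }z,a,m^*. \tag{8}
$$

For a multi-index $\beta$, define

$$
\Psi_\beta(z)=\int\bar e^{\,\beta}f^\gamma(\log p+z)\,d\nu .
$$

Setting $a=0$ in (8) shows that $\Psi_0\equiv0$. For smooth $\varphi$, the $j$th derivative of $v\mapsto\varphi(\log(1+v))$ at zero is $[D(D-1)\cdots(D-j+1)\varphi](0)$, where $D$ denotes differentiation. Applying $\partial_a^\beta$ to (8) at $a=0$, with $|\beta|=j\ge1$, therefore yields

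$$
D(D-1)\cdots(D-j+1)\Psi_\beta=0,\qquad D=\partial/\partial z_{m^*}.
$$

Along this coordinate, $\Psi_\beta$ is a linear combination of $\exp(hz_{m^*})$ for $h=0,\dots,j-1$. It is bounded, so it is constant. Since $m^*$ was arbitrary, $\Psi_\beta$ is constant on $\mathbb R^{\mathcal M}$.

A finite signed measure on a compact simplex is determined by its moments. Hence, for every $z$ and every Borel set $A$,

$$
\int\mathbf 1\{e\in A\}\big[f^\gamma(\log p+z)-f^\gamma(\log p)\big]\,d\nu=0. \tag{9}
$$

Summing (9) over a finite partition of $\mathcal E$ allows $z$ to be any simple function of $e$. Choose simple functions that converge pointwise to $\log g_s(e)-\log p$. Dominated convergence gives

$$
\int f^\gamma(\log g_s(e))\,d\nu=\Psi_0(0)=0.
$$

Finally let $\gamma\to0$. By the continuity condition and dominated convergence, $\int F(x,g_s(e))\,d\nu=0$. ∎

### A.4 Proof of Theorem 2(c)

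**Lemma 1.** *Any vignette that realizes $((t_{k+1},s),g_s)$ describes at least $r^*$ people.*

*Proof.* Suppress $s$. We work in the ring of polynomials on the affine hull of $\mathcal E$, which has unique factorization.

Suppose an $r$-person vignette realizes the target. By (1), its weight on $m$ is $e(m\mid t_{k+1})h_m(e)$, where $h_m$ is a nonzero polynomial of degree at most $r-1$. Let $H$ be the sum of these weights. By (5),

$$
h_mD_m=A_mH,\qquad A_m=\prod_{j\in J}e(m_{\le j}\mid t_j),\qquad D_m=\prod_{j\in J}e(m_{\le j}\mid t_{j+1}). \tag{10}
$$

This holds on an open set, so it is a polynomial identity.

Each factor $e(a\mid t)$ is the probability of a nonempty proper subset of $\mathcal M$. It is therefore a nonconstant affine function, and so is irreducible. Two such factors are proportional only if they have the same $t$ and the same subset, as one sees by evaluating them at the vertices of the simplices. Subsets that fix different numbers of mediators are distinct, because every $K_j\ge2$.

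Since $t_j\ne t_{j+1}$ for $j\in J$, the polynomials $A_m$ and $D_m$ are coprime. Thus $D_m$ divides $H$ for every $m$. As $m$ varies, the $D_m$ contain $\sum_{j\in J}L_j$ pairwise nonproportional factors. Hence $\deg H\ge r^*-1$.

Finally, $\deg A_m=\deg D_m$, so (10) gives $r-1\ge\deg h_m=\deg H\ge r^*-1$. ∎

**Lemma 2.** *Let $\pi$ be a distribution on a set $\mathcal X_0\subseteq\mathcal X$. For each $x\in\mathcal X_0$, let $g_x$ be a real-analytic map from $\mathcal E$ to distributions on $\mathcal M$. Put*

$$
\theta=\sum_{x\in\mathcal X_0}\pi(x)\,\mathbb E[F_i(x,g_x(e_i))].
$$

*If no $r$-person vignette realizes any $(x,g_x)$, then both conclusions of Theorem 2(c) hold for $\theta$.*

*Proof.* Draw $e$ uniformly from $\mathcal E$ and, independently, $\zeta$ uniformly from $[-\frac12,\frac12]^{\mathcal C}$. For $x\in\mathcal X_0$, define

$$
u(x,m)=\zeta(x,m)-\sum_{m'}g_x(e)(m')\,\zeta(x,m'),
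$$

$$
N_w(x,m;e)=P_w(x,m;e)-g_x(e)(m)\sum_{m'}P_w(x,m';e).
$$

For other $x$, put $u=\zeta$ and $N_w=P_w$. Then $|u(c)|\le1$, and $u\cdot B=0$ when $B$ is any of the target beliefs $(x,g_x(e))$. Also $u\cdot P_w=\zeta\cdot N_w$.

Normalize $w$ to sum to one, so that it ranges over a compact simplex. Then $\sum_cP_w(c;e)\le1$, and hence

$$
|u\cdot B_w(e)|\ge|\zeta\cdot N_w(e)|.
$$

*Step 1: no vignette comes close to the target.* We first show that $N_w$ is not identically zero. Suppose it were, and choose a description $x$ to which $w$ gives the candidate positive weight. Then $x\in\mathcal X_0$, and restricting $w$ to that description would realize $(x,g_x)$. This contradicts the hypothesis.

Since $N_w$ is analytic on the connected set $\mathcal E$, it is nonzero for almost every $e$. Since $\zeta$ has a density, $\Pr\{\zeta\cdot N_w(e)=0\}=0$ for each $w$. We claim that

$$
\rho(\varepsilon):=\sup_w\Pr\{|\zeta\cdot N_w(e)|\le\varepsilon\}\longrightarrow0\quad\text{as }\varepsilon\to0. \tag{11}
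$$

Otherwise there are $\varepsilon_l\to0$ and, by compactness, $w_l\to w$ for which these probabilities stay above a positive constant. Because $N_w$ is continuous in $w$, the reverse Fatou lemma would give $\Pr\{\zeta\cdot N_w(e)=0\}>0$, a contradiction.

*Step 2: expected-utility voters.* Consider two populations with this distribution of $(e,\zeta)$ and

$$
F^+(B)=\mathbf 1\{u\cdot B>-\varepsilon\},\qquad F^-(B)=\mathbf 1\{u\cdot B>\varepsilon\}.
$$

They have $\theta^+=1$ and $\theta^-=0$.

Run any experiment on both populations, using the same respondents $(e_i,\zeta_i)$ and the same randomization. Belief reports always agree. Outcomes agree until some respondent has $|u_i\cdot B_w(e_i)|\le\varepsilon$. Each vignette is chosen independently of the current respondent's $(e_i,\zeta_i)$. The total variation distance between the two data distributions therefore satisfies $\mathrm{TV}\le n\rho(\varepsilon)$.

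Le Cam's two-point bound says that every estimator has mean absolute error at least $\frac12|\theta^+-\theta^-|(1-\mathrm{TV})$ in one of the two populations. Letting $\varepsilon\to0$ gives the lower bound $1/2$. The constant estimator $1/2$ attains it.

*Step 3: Lipschitz responses.* For $0<\varepsilon\le1$, take

$$
F^\pm(B)=\tfrac12+\tfrac14\tanh(u\cdot B)\pm\tfrac18\max\{0,\varepsilon-|u\cdot B|\}.
$$

These functions are 1-Lipschitz and take values in $[1/8,7/8]$. They give $\theta^\pm=\frac12\pm\varepsilon/8$.

The two Bernoulli outcome distributions differ only when $|u\cdot B|<\varepsilon$. Their Kullback–Leibler divergence is then at most $(\varepsilon/4)^2(64/7)\le\varepsilon^2$. By convexity and the chain rule, the divergence between the two data distributions in any experiment is at most $n\varepsilon^2\rho(\varepsilon)$.

Fix $C>0$ and set $\varepsilon=C/\sqrt n$. By (11), the divergence tends to zero uniformly over experiments. Pinsker's inequality and the two-point bound give $\liminf_n\sqrt n\,R_n(r)\ge C/8$. The constant $C$ was arbitrary. ∎

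Theorem 2(c) follows by applying Lemma 2 with $\mathcal X_0=\{t_{k+1}\}\times\mathcal S$. Its hypothesis holds for $r<r^*$ by Lemma 1. ∎

### A.5 Proofs of Theorem 3 and Proposition 2

*Theorem 3.* Lemma 2 shows that (i) implies (ii), and a sample mean shows that (ii) implies (i). Given (ii), take $A_m=P_w(x,m;e)$ to obtain (iii).

Given (iii), put

$$
h_m=A_m\prod_{m'\ne m}e(m'\mid x).
$$

Multiplying monomials by powers of $\sum_{m'}e(m'\mid x)=1$, we can make all the $h_m$ homogeneous of a common degree $r-1$, still with nonnegative coefficients. For each monomial of $h_m$, choose one ordering $e(c_2)\cdots e(c_r)$ of its factors, and let $w((x,m),c_2,\dots,c_r)$ be its coefficient. Set $w=0$ elsewhere. Then

$$
P_w(x,m;e)=A_m(e)\prod_{m'}e(m'\mid x),
$$

so $w$ realizes $(x,g)$. ∎

*Proposition 2.* Fix $s$, and write $x=(t,s)$ and $x'=(t',s)$. The task has $w=1$ on $((x',m),(x,m))$ and on $((x,m),(x',m'))$ for each $m'\ne m$. It has $w=0$ elsewhere.

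By (1), the posterior puts probability $e_i(m\mid x')$ on $(x',m)$ and the remainder on $(x,m)$. Let $q_i(m)$ be the probability that respondent $i$ imputes $m$ when shown $x'$ alone. A sampler imputes $(x',m)$ in the two-person task with probability $q_i(m)$. So does a best guesser when $K=2$. Hence, for this $s$,

$$
\mu_m-\nu_m=\mathbb E\big[q_i(m)\{y_i(x,m)-y_i(x',m)\}\big].
$$

Summing over $m$ and averaging over $s$ gives $\alpha(t,t')-\alpha(t',t')$. ∎
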